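\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\defi}[1]{\emph{#1}}

\title{The number of signotopes of fixed corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Signotopes of rank $r$ on $n$ elements are the elements of the higher Bruhat orders. They encode the one-element extensions of the cyclic arrangement of $n$ hyperplanes in $\R^{n-r}$. Their number is known for $n-r\le 2$ by formulas of Ziegler (1993). In this paper, we give an exact formula for $n-r=3$. We deduce that this number is asymptotic to $Cn^{4/3}e^{h\binom n2}$, where $h=0.32306\ldots$ is explicit. For every fixed difference $n-r\ge3$, we also determine the typical structure: for all but an exponentially small proportion of the signotopes, replacing each subset by its complement gives a signotope again. The signotopes with this property are stepped surfaces in a cylinder.
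\end{abstract}

\maketitle

\section{Introduction}

Counting the combinatorial types of arrangements is a basic problem in discrete geometry. For pseudolines it was studied by Knuth~\cite{Knuth}, and the objects he counted can be encoded as signotopes of rank three~\cite{FW}. Signotopes of higher rank form a large class of pseudohyperplane arrangements. For fixed $r\ge3$ there are $2^{\Theta(n^{r-1})}$ of them~\cite{Balko,BFS}, but very few exact counts are known.

We write $[a,b]$ for the set of integers from $a$ to $b$, and $[n]=[1,n]$. The \defi{packet} of an $(r+1)$-subset of $[n]$ is the list of its $r$-subsets in lexicographic order.

\begin{definition}[Signotope]
An \defi{$r$-signotope} on $n$ elements is a map $\sigma:\binom{[n]}r\to\{+,-\}$ that changes sign at most once along each packet. We write $\calS(n,r)$ for the set of these maps and call $d=n-r$ their \defi{corank}.
\end{definition}

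The set $\calS(n,r)$ is the ground set of the higher Bruhat order of Manin and Schechtman~\cite{MS}, denoted $B(n,r-1)$ in~\cite{Ziegler,Chau}. Ziegler~\cite{Ziegler} identified it with the set of one-element extensions of the cyclic arrangement of $n$ hyperplanes in $\R^d$. He also found
\[
|\calS(n,n-1)|=2n,\qquad |\calS(n,n-2)|=2^n+n2^{n-2}-2n;
\]
see~\cite{Chau} for a proof of the second formula. To our knowledge, no formula has been found for any larger corank.

There are several partial results. Bergold, Egeling, and Hoang~\cite{BEH} counted the signotopes of corank $d$ with at most $n-d$ plus signs, as a step towards the full count. Chau~\cite{Chau} showed that a certain subset of $\calS(n,n-3)$ is in bijection with totally symmetric plane partitions. His upper bound and a lower bound of Poliakova~\cite{Pol} give, for fixed $d\ge3$,
\[
\frac1n\binom nd\le\log_2|\calS(n,n-d)|\le(1+o(1))\binom n{d-1}.
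\]

In this paper, we solve the enumeration problem in corank three. For $j\in\{0,1,2\}$ let
\[
f_j(z)=\sum_k\binom{n-2}{3k+j-2}z^k,\qquad g_j(z)=\sum_k\binom{n-1}{3k+j}z^k,\qquad
R_j=a_j^{1+\deg g_j}\prod_{g_j(\xi)=0}|f_j(\xi)|,
\]
where $a_j$ is the leading coefficient of $g_j$. Up to sign, the integer $R_j$ is the resultant of $g_j$ and $f_j$, with $f_j$ regarded as having degree $1+\deg g_j$. Further, let
\[
\TS(a)=\prod_{1\le i\le j\le k\le a-2}\frac{i+j+k-1}{i+j+k-2},\qquad
\SP(a,b)=\prod_{1\le i\le j\le b-1}\frac{a+i+j-1}{i+j-1}.
\]

\begin{theorem}\label{thm:exact}
For every $n\ge4$,
\[
|\calS(n,n-3)|=\frac{2n}{3}\sqrt{\frac{R_0R_1R_2}{2\cdot3^{\binom{n-3}2}}}
\;+\;2n\sum_{a=2}^{n-2}\TS(a)\big(\SP(a,n-a)-2\,\SP(a,n-a-1)\big).
\]
\end{theorem}

Table~\ref{tab} lists the first values. The totals for $n=6,7,8,10$ agree with the enumerations recorded in~\cite[A006245, A060595--A060597]{oeis}.

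\begin{table}[ht]
\centering
\begin{tabular}{l|rrrrrrr}
$n$&4&5&6&7&8&9&10\\\hline
first term&8&40&260&2240&25872&403536&8541720\\
second term&8&80&648&5446&52160&596952&8388840\\
total&16&120&908&7686&78032&1000488&16930560
\end{tabular}
\caption{The two terms in Theorem~\ref{thm:exact}.}\label{tab}
\end{table}

\begin{theorem}\label{thm:asy}
Let $h=-\frac3\pi\int_0^{\pi/3}\ln(2\sin\theta)\,d\theta=0.32306\ldots$ There is a constant $C>0$ such that
\[
|\calS(n,n-3)|=(C+o(1))\,n^{4/3}e^{h\binom n2}.
\]
\end{theorem}

The proof expresses $C$ through rapidly convergent series; numerically, $C\approx0.20$.

The first term in Theorem~\ref{thm:exact} eventually dominates, and it has a counterpart in every corank. Order $\Z^d$ componentwise, and call a down-closed subset of a poset an \defi{ideal}. Let $Z_d(k)$ be the number of nonempty proper ideals of the cylinder
\[
Y_k=\{x\in\Z^d: x_1\le\dots\le x_d\le x_1+k\},
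\]
up to translation by multiples of $\one=(1,\dots,1)$.

\begin{theorem}\label{thm:typical}
For every $d\ge3$ there is $c>0$ such that the following holds for all large $n$. For all but a proportion $e^{-cn^{d-1}}$ of the signotopes $\sigma\in\calS(n,n-d)$, the map $B\mapsto\sigma([n]\setminus B)$ is a $d$-signotope. Exactly $\frac{2n}dZ_d(n-d)$ signotopes have this property.
\end{theorem}

In geometric terms, this reads as follows.

\begin{corollary}
For fixed $d\ge3$, the cyclic arrangement of $n$ hyperplanes in $\R^d$ has
\[
\big(1+O(e^{-cn^{d-1}})\big)\,\tfrac{2n}d\,Z_d(n-d)
\]
one-element extensions. For $d=3$, their exact number is given by Theorem~\ref{thm:exact}.
\end{corollary}

Our arguments build on several earlier ideas. Poliakova~\cite{Pol} obtains her lower bound by assigning signs according to the sum of a subset modulo $2n$. Her examples correspond to the flattest ideals of the cylinder, a poset familiar from the theory of cylindric partitions~\cite{GK}. Chau's plane partitions are responsible for the factor $\TS(a)$. Height functions of stepped surfaces are taken from~\cite{LMN,Lammers}, and estimating their entropy by cutting into small cells is standard~\cite{CKP}. The constant $h$ is the classical entropy of lozenge tilings.

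Section~\ref{sec:overview} outlines the proofs. We prove Theorem~\ref{thm:exact} in Sections~\ref{sec:cyl}--\ref{sec:triangle}, Theorem~\ref{thm:typical} in Section~\ref{sec:typical}, and Theorem~\ref{thm:asy} in Section~\ref{sec:asy}.

\section{Proof overview}\label{sec:overview}

\subsection{Co-signotopes}
As in~\cite{BEH}, we pass to complements. For a $(d-1)$-subset $L$ of $[n]$, the \defi{line} $L$ is the list of the sets $L\cup\{x\}$ for increasing $x\in[n]\setminus L$. A \defi{$d$-co-signotope} is a map $\tau:\binom{[n]}d\to\{+,-\}$ that changes sign at most once along each line. Taking complements is a bijection between $\calS(n,n-d)$ and the set of $d$-co-signotopes. We call a co-signotope \defi{cylindric} if it is also a signotope. We order the signs by $-<+$.

We extend $\tau$ to all $d$-tuples of integers that are distinct modulo $n$. The extension is symmetric in its arguments, and it changes sign when $n$ is added to one argument. The \defi{rotations} of $\tau$ are the maps $x\mapsto\tau(x+j\one)$, and its \defi{reflection} is $x\mapsto\tau(-x)$. Rotations of signotopes are used in the same way in~\cite{BFS}.

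\begin{observation}\label{ob:rot}
As a function of one argument, a co-signotope changes sign at most once on any $n$ consecutive integers. Its rotations and its reflection are co-signotopes. Rotations preserve being cylindric.
\end{observation}

\begin{proof}
The sequence $(s_1,\dots,s_k)$ has at most one sign change if and only if $(s_2,\dots,s_k,-s_1)$ does. This gives the first two claims. For the third, note that adding $n$ to the least of $d+1$ elements acts on the signs of their packet by
\begin{equation}\label{eq:packet}
(s_0,\dots,s_d)\longmapsto(s_d,-s_0,\dots,-s_{d-1}).\qedhere
\end{equation}
\end{proof}

\subsection{Proof strategy}
In Section~\ref{sec:cyl} we show that cylindric co-signotopes correspond to ideals of a cylinder. In Section~\ref{sec:vortex} we classify all other co-signotopes of rank three. Each has a unique defect, which we call a tight vortex, and the vortex splits it into two plane partitions. In Section~\ref{sec:triangle} we count the cylindric ones. This leads to a Pfaffian whose matrix decomposes into three B\'ezout matrices.

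For general $d$, a co-signotope that is not cylindric has a vortex in some three-dimensional slice. The vortex forces the boundary between the signs to contain a long, nearly straight segment. A tube around this segment contains a positive proportion of all sign changes but leaves very few choices. This gives Theorem~\ref{thm:typical}. Finally, we locate the roots of the polynomials $g_j$ to obtain Theorem~\ref{thm:asy}.

\section{Cylindric co-signotopes}\label{sec:cyl}

Throughout, $n>d\ge3$. Write $|x|=x_1+\dots+x_d$. A \defi{diagonal} is a coset of $\Z\one$ in $\Z^d$. The diagonals form a graph with edges from $v$ to $v+e_i$. Let $A_k$ be the set of diagonals in $Y_k$. It is the set of lattice points of a simplex in $\R^d/\R\one$.

A \defi{height function} on a set of diagonals is an integer function $H$ with
\[
H(v)\equiv|v|\pmod d\qquad\text{and}\qquad H(v+e_i)-H(v)\in\{1,1-d\}
\]
wherever these values are defined. A nonempty proper ideal $I$ of $Y_k$ or of $\Z^d$ has the height function $H(v)=\max\{|x|:x\in v\cap I\}$.

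For $k\ge1$, the order of $Y_k$ is generated by the steps $x\to x+e_i$ within $Y_k$. Indeed, suppose that $x\le y$ and $x_i<y_i$. If $x+e_i\notin Y_k$, then the same strict inequality holds for the cyclically next index, and not all $d$ indices can be blocked. Hence every height function on $A_k$ comes from the ideal $\{x:|x|\le H(x+\Z\one)\}$. So $Z_d(k)$ counts the height functions on $A_k$ up to adding multiples of $d$.

\begin{lemma}\label{lem:cyl}
The number of cylindric $d$-co-signotopes on $[n]$ is $\frac{2n}dZ_d(n-d)$.
\end{lemma}

\begin{proof}
Let $Y=\{x\in\Z^d:x_1<\dots<x_d<x_1+n\}$, which is a translate of $Y_{n-d}$. The map $\phi(x)=(x_2,\dots,x_d,x_1+n)$ is an order automorphism of $Y$ with $\phi(x)>x$. Each of its orbits contains exactly one subset of $[n]$. Call $\kappa:Y\to\Z$ a \defi{level function} if it is order preserving and $\kappa(\phi x)=\kappa(x)+1$.

Write $B\to B'$ if $B=L\cup\{x\}$ and $B'=L\cup\{y\}$ are $d$-subsets of $[n]$ with $x<y$. This holds whenever $B$ precedes $B'$ in a line or a packet, and it implies $B\le B'\le\phi B$. Thus a level function satisfies
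\begin{equation}\label{eq:level}
\kappa(B')-\kappa(B)\in\{0,1\}\qquad\text{whenever }B\to B'.
\end{equation}
Hence $\tau=(-1)^\kappa$ is a cylindric co-signotope.

Conversely, let $\tau$ be cylindric. For $B\to B'$, put $\Delta(B,B')=1$ if $\tau(B)\ne\tau(B')$, and $\Delta(B,B')=0$ otherwise. If $B,B',B''$ occur in this order in a line or a packet, then
\[
\Delta(B,B'')=\Delta(B,B')+\Delta(B',B'').
\]
We construct $\kappa$ on $\binom{[n]}d$ with $\kappa(B')-\kappa(B)=\Delta(B,B')$ by induction on $n$, starting from $n=d$. Given $\kappa$ on the subsets of $[n-1]$, put
\[
\kappa(L\cup\{n\})=\kappa(L\cup\{x\})+\Delta(L\cup\{x\},L\cup\{n\}).
\]
Additivity along the line $L$ shows that this does not depend on $x$. The remaining pairs have the form $K\cup\{a,n\}$, $K\cup\{b,n\}$. They lie in a packet with $K\cup\{a,b\}$, so additivity gives the required difference. After adding a constant we have $(-1)^\kappa=\tau$. This identity and \eqref{eq:level} determine $\kappa$ up to an even constant.

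Extend $\kappa$ to $Y$ by $\kappa(\phi x)=\kappa(x)+1$. Up to a power of $\phi$, a unit step in $Y$ either joins two subsets of $[n]$, or goes from $L\cup\{n\}$ to $L\cup\{n+1\}=\phi(L\cup\{1\})$. In both cases, \eqref{eq:level} shows that $\kappa$ does not decrease. So $\kappa$ is a level function.

Level functions correspond to nonempty proper ideals through $I=\{\kappa\le0\}$ and $\kappa(x)=\min\{k:\phi^{-k}x\in I\}$. Therefore cylindric co-signotopes correspond to the orbits of $\phi^2$ on these ideals. The map $\phi^{2d}$ is the translation by $2n\one$. It acts freely and has $2nZ_d(n-d)$ orbits, and each orbit of $\phi^2$ consists of $d$ of them.
\end{proof}

\section{Structure of the non-cylindric co-signotopes of rank three}\label{sec:vortex}

In this section, $\tau$ is a $3$-co-signotope. A \defi{vortex} of $\tau$ is a tuple of integers $p<q<r<s<p+n$ with
\[
\tau(p,q,s)=+,\qquad \tau(p,q,r)=\tau(p,r,s)=\tau(q,r,s)=-.
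\]
It is \defi{tight} if $r=q+1$ and $s=p+n-1$. We identify vortices that differ by a multiple of $2n$ in all four entries.

The packet of a vortex has signs $(-,+,-,-)$. The eight sequences of length four with at least two sign changes form a single orbit under \eqref{eq:packet}, and eight applications of \eqref{eq:packet} add $2n$ to all elements. So each packet with at least two sign changes gives exactly one vortex, and all vortices arise in this way.

\begin{lemma}\label{lem:tight}
If $\tau$ is not cylindric, then it has a tight vortex.
\end{lemma}

\begin{proof}
Choose a vortex with $q-p$ maximal and, subject to this, with $s-r$ maximal. Suppose that $q<x<r$ for some $x$. The lines $\{p,q\}$, $\{p,r\}$ and $\{q,r\}$ show that
\[
\tau(p,q,x)=\tau(p,x,r)=\tau(q,x,r)=-.
\]
The sequence $(\alpha,\beta,\gamma)=(\tau(p,x,s),\tau(q,x,s),\tau(x,r,s))$ lies on the line $\{x,s\}$, so it has at most one sign change. Hence one of three cases occurs.
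\begin{itemize}
\item If $\alpha=\beta=-$, then $(p,q,x,s)$ is a vortex.
\item If $\alpha=+$ and $\gamma=-$, then $(p,x,r,s)$ is a vortex.
\item If $\beta=\gamma=+$, then $(s-n,q,x,r)$ is a vortex.
\end{itemize}
Each case contradicts our choice, so $r=q+1$.

The map $(p,q,r,s)\mapsto(-q,-p,n-s,n-r)$ is a bijection onto the vortices of the reflection of $\tau$. It preserves $q-p$ and $s-r$, and it exchanges $r-q$ with $p+n-s$. So $p+n-s=1$ as well.
\end{proof}

After a rotation, a tight vortex has the form $(1,b,b+1,n)$ with $2\le b\le n-2$. Put $B=[1,b]$ and $A=[b+1,n]$. We call a map $\binom{[n]}3\to\{+,-\}$ \defi{$b$-split} if it satisfies the following conditions.
\begin{enumerate}[label=(\roman*)]
\item It is $-$ on all triples with one or three elements in $B$.
\item On $\binom A3$ it is weakly increasing in the componentwise order.
\item On $\binom B2\times A$ it is weakly decreasing in the first factor and weakly increasing in the second.
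\end{enumerate}

\begin{lemma}\label{lem:split}
Every $b$-split map is a co-signotope. Every co-signotope with the vortex $(1,b,b+1,n)$ is $b$-split and has no other tight vortex.
\end{lemma}

\begin{proof}
A $b$-split map is weakly increasing along the lines contained in $A$ or in $B$, and weakly decreasing along the other lines. This proves the first claim.

Now let $(1,b,b+1,n)$ be a vortex of $\tau$. Its four signs imply the following.
\begin{itemize}
\item The line $\{1,b\}$ is weakly increasing, and it is $-$ on $B$.
\item The line $\{1,n\}$ is $+$ on $B$ and $-$ on $A$.
\item The lines $\{1,b+1\}$ and $\{b,n\}$ are $-$ on $A$.
\item The line $\{b,b+1\}$ is $-$ everywhere.
\end{itemize}
Let $x\in\{1,b\}$ and $b+1<y<n$. The line $\{x,y\}$ is $-$ at $b+1$ and at $n$, hence on $A$. So $\tau(x,y,z)=-$ for all distinct $y,z\in A$ when $x\in\{1,b\}$, and therefore for all $x\in B$.

Let $1<y<b$. The line $\{1,y\}$ is $-$ at $b$ and $+$ at $n$. The line $\{y,b\}$ is $-$ at $1$ and at $b+1$. So both lines are $-$ on $B$. Hence all triples in $B$ that contain $1$ or $b$ are $-$, and therefore so are all triples in $B$. This proves (i).

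By (i), a line meeting both $A$ and $B$ ends with $-$. Every other line starts with $-$, where for $b=2$ we use the first item above. This gives (ii) and (iii).

For uniqueness, consider $x_1<\dots<x_4$ in $[n]$ whose packet has at least two sign changes. By (i)--(iii), there are only two possibilities. Either the signs are $(-,+,-,-)$ and $x_1,x_2\in B$, or the signs are $(-,+,+,-)$ and $x_1,x_2,x_3\in B$. The corresponding vortices are $(x_1,x_2,x_3,x_4)$ and $(x_2,x_3,x_4,x_1+n)$. So every vortex has a representative $(p,q,r,s)$ with $[p,q]\subseteq[1,b]$. If it is tight, then exchanging the roles of the two vortices gives $q-p\ge b-1$. Hence the two coincide.
\end{proof}

\begin{lemma}\label{lem:noncyl}
The number of $3$-co-signotopes on $[n]$ that are not cylindric is
\[
2n\sum_{a=2}^{n-2}\TS(a)\big(\SP(a,n-a)-2\,\SP(a,n-a-1)\big).
\]
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:tight} and~\ref{lem:split}, such a co-signotope has a unique tight vortex. There are $2n$ choices for its first entry, and by rotation we may assume that this entry is $1$. It remains to count the $b$-split maps with $\tau(1,b,b+1)=-$ and $\tau(1,b,n)=+$. Put $a=n-b$.

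The ideals of $\binom{[a]}3$ correspond to the totally symmetric plane partitions in a cube of side $a-2$. Their number is $\TS(a)$ by Stembridge's theorem~\cite{Ste95}. The ideals of $\binom{[b]}2\times[a]$ correspond to the symmetric plane partitions in a $(b-1)\times(b-1)\times a$ box. Their number is $\SP(a,b)$ by Andrews's theorem~\cite{Andrews}. These are the numbers of choices in (ii) and (iii).

In (iii), the condition $\tau(1,b,b+1)=+$ says that all triples of $\binom B2\times A$ containing $1$ are $+$. This leaves $\SP(a,b-1)$ choices. Likewise, $\tau(1,b,n)=-$ says that all those containing $b$ are $-$, which leaves $\SP(a,b-1)$ choices. The two conditions exclude each other, and we subtract both.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:triangle}

Put $T_n=Z_3(n-3)$ and $N=n-2$. We identify a polynomial of degree less than $n$ in each of two variables with its $n\times n$ coefficient matrix. Let $\Sigma(w_0,w_1,w_2)$ be the sum of all monomials of degree $N$ that miss at least one of the three variables, and let
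\[
\Omega(x,y)=(y-x)\,\Sigma\big(1,\;xy,\;(1+x)(1+y)\big).
\]

We use two results of Stembridge~\cite[Theorems 3.1 and 4.1]{Ste90}. Consider an acyclic digraph with an ordered set of starting points and an ordered set of exits. Assume that disjoint paths always reach the exits in the order of their starting points. Let $(q_{ij})$ be the skew-symmetric matrix in which $q_{ij}$, for $i<j$, counts the pairs of disjoint paths from $i$ and $j$ to the exits.
\begin{enumerate}[label=(S\arabic*)]
\item For an even set $S$ of starting points, $\Pf(q_{ij})_{i,j\in S}$ counts the families of disjoint paths from $S$ to the exits.
\item For any skew-symmetric matrix $(q_{ij})$ of even order, $\Pf\big(q_{ij}+(-1)^{i+j-1}\big)_{i<j}$ is the sum of $\Pf(q_{ij})_{i,j\in S}$ over all even sets $S$.
\end{enumerate}

\begin{lemma}\label{lem:pf}
We have $4T_n^2=\det\Omega$ for even $n$, and $4T_n^2=\det(\Omega+1)$ for odd $n$, where $1$ denotes the constant polynomial.
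\end{lemma}

\begin{proof}
The graph $A_{n-3}$ is a triangle of side $N-1$ in the triangular lattice. Mark the edges along which a height function drops by $2$. Then $T_n$ counts the markings in which every unit triangle has exactly one marked edge. These are the lozenge tilings of the triangle with free boundary.

Place the apex on top. For $2\le k\le N$, label the horizontal edges in the row of length $k-1$ by $(k,1),\dots,(k,k-1)$. Add exits $(k,0)$ and $(k,k)$ for $1\le k\le N$. If $(k,i)$ is unmarked, draw an arc from it to $(k-1,i-1)$ or to $(k-1,i)$, according to whether the triangle above it has its left or its right side marked. Every unmarked horizontal edge outside the bottom row receives exactly one arc. So markings correspond to families of disjoint paths from a subset of $(N,1),\dots,(N,N-1)$ to the exits.

We also allow the exits $(N,0)$ and $(N,N)$ as starting points of trivial paths. A subset of $[1,N-1]$ extends to an even subset of $[0,N]$ in exactly two ways. By planarity, (S1) applies and gives
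\begin{equation}\label{eq:sumpf}
2T_n=\sum_{S\subseteq[0,N],\ |S|\text{ even}}\Pf(q_{ij})_{i,j\in S}.
\end{equation}

Let $Q_N=\sum_{i,j}q_{ij}x^iy^j$ and $D=(1+x)(1+y)$. Then $Q_1=y-x$ and
\[
Q_N=D\,Q_{N-1}+(y-x)\big(1+(xy)^{N-1}\big).
\]
For $0<i<j<N$, this recurrence follows by taking the first step of both paths. For the other entries, it follows from $q_{0j}=\binom Nj$ and $q_{iN}=\binom Ni$. Solving the recurrence gives
\[
\Omega=D\,Q_N+(y-x)\sum_{k=0}^N(xy)^k.
\]

Consider the basis $b_{-1}=1$ and $b_i=(1+x)x^i$ for $0\le i\le N$. The change to this basis has determinant $1$. In it, $DQ_N$ has the matrix $(q_{ij})$, bordered by a zero row and column with index $-1$. Since $\sum_{i<j}(-1)^ib_i=-(-x)^j$ for $j\ge0$, we have
\[
\sum_{-1\le i<j\le N}(-1)^{i+j-1}\big(b_i(x)b_j(y)-b_j(x)b_i(y)\big)=(y-x)\sum_{j=0}^N(xy)^j.
\]
So $\Omega$ has the entries $q_{ij}+(-1)^{i+j-1}$ for $-1\le i<j\le N$.

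If $n$ is even, its Pfaffian is $2T_n$ by (S2) and \eqref{eq:sumpf}. If $n$ is odd, then $\det\Omega=0$, so $\det(\Omega+1)$ is the principal minor without the index $-1$. This minor is $(2T_n)^2$ for the same reason.
\end{proof}

\begin{lemma}\label{lem:res}
We have $2\cdot3^{\binom{n-3}2}\,T_n^2=R_0R_1R_2$.
\end{lemma}

\begin{proof}
We first make the threefold symmetry visible. Let $u_0+u_1+u_2=v_0+v_1+v_2=0$ and $w_i=u_iv_i$. The homogeneous version of $\Omega$ is $(u_0v_1-u_1v_0)\Sigma(w)$, and we recover $\Omega$ at $u=(1,x,-1-x)$, $v=(1,y,-1-y)$. Summing geometric series gives
\[
V\,\Sigma(w)=-\sum_{(i,j,k)}w_i^N(w_i^2-w_jw_k)(w_j-w_k),\qquad V=(w_0-w_1)(w_1-w_2)(w_2-w_0),
\]
where $(i,j,k)$ runs through the cyclic shifts of $(0,1,2)$.

Let $E_2,E_3$ be the elementary symmetric polynomials in three variables. We claim that
\[
(u_0v_1-u_1v_0)(w_i^2-w_jw_k)(w_j-w_k)=E_2(u)^2\,v_iE_3(v)-u_iE_3(u)\,E_2(v)^2.
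\]
The factor $u_0v_1-u_1v_0$ is invariant under cyclic shifts, so it suffices to take $i=2$. Then the claim is the identity
\[
(y-x)(D^2-xy)(1-xy)=(1+x+x^2)^2\,y(1+y)^2-x(1+x)^2\,(1+y+y^2)^2,
\]
which one checks by expanding. Consequently,
\begin{equation}\label{eq:VOmega}
V\,\Omega=-\sum_{i=0}^2\big(F_i(u)G_i(v)-G_i(u)F_i(v)\big),\qquad F_i=E_2^2u_i^N,\quad G_i=E_3u_i^{N+1}.
\end{equation}

Let $\omega=e^{2\pi\mathrm i/3}$. Substitute $u_i=\omega^is+\omega^{-i}t$ and $v_i=\omega^{-i}s'+\omega^it'$. Each of the two substitutions has determinant of modulus $\sqrt3$, and acts on binary forms of degree $n-1$ with determinant of modulus $3^{\binom n2/2}$. So the determinants in Lemma~\ref{lem:pf} are multiplied by $3^{\binom n2}$ in modulus. We have
\[
E_2(u)=-3st,\qquad E_3(u)=s^3+t^3,\qquad V=\pm3\sqrt3\,\mathrm i\,\big((st')^3-(ts')^3\big).
\]
Now set $t=t'=1$, and note that
\[
s^2(1+s)^N=\sum_js^jf_j(s^3),\qquad (1+s)^{N+1}=\sum_js^jg_j(s^3).
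\]
The sum over $i$ in \eqref{eq:VOmega} retains, with a factor $3$, the monomials whose exponents of $s$ and $s'$ agree modulo $3$. With $p_j=(1+z)g_j$, we obtain
\[
\Omega=\lambda\sum_{j=0}^2(ss')^j\,\frac{f_j(s^3)p_j(s'^3)-p_j(s^3)f_j(s'^3)}{s^3-s'^3},\qquad|\lambda|=3\sqrt3.
\]
This matrix is block diagonal. Its blocks are $\lambda B_j$, where $B_j$ is the B\'ezout matrix of $f_j$ and $p_j$, of order $\deg p_j$. The constant polynomial $1$ of Lemma~\ref{lem:pf} becomes $(1+s)^{N+1}(1+s')^{N+1}$. This is the matrix $\gamma\gamma^{\mathsf T}$, where the $j$-th block $\gamma_j$ of $\gamma$ is the coefficient vector of $g_j$.

If $p_j$ has simple roots $\xi$, then evaluation at these roots transforms $B_j$ into the diagonal matrix with entries $-f_j(\xi)p_j'(\xi)$. It transforms $\gamma_j$ into a vector whose only nonzero entry is $g_j(-1)=p_j'(-1)$, at $\xi=-1$. Dividing by the squared Vandermonde determinant gives
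\[
|\det B_j|=|f_j(-1)|\,R_j,\qquad |\gamma_j^{\mathsf T}\operatorname{adj}(B_j)\gamma_j|=|g_j(-1)|\,R_j.
\]
By continuity in the coefficients of $g_j$, these identities also hold for multiple roots.

Put $\vartheta_j=2\pi(2-j)/3-N\pi/6$. Averaging over the cube roots of unity gives
\[
|f_j(-1)|=2\cdot3^{N/2-1}|\cos\vartheta_j|,\qquad |g_j(-1)|=2\cdot3^{(N-1)/2}|\sin\vartheta_j|.
\]
For even $n$, the values $|\cos\vartheta_j|$ are $1,\frac12,\frac12$ in some order. So in the new coordinates
\[
|\det\Omega|=(3\sqrt3)^n\cdot2\cdot3^{3N/2-3}R_0R_1R_2.
\]
For odd $n$, they are $0,\frac{\sqrt3}2,\frac{\sqrt3}2$. One block is then singular, and the adjugate of $\Omega$ is supported on that block. So
\[
|\det(\Omega+\gamma\gamma^{\mathsf T})|=(3\sqrt3)^{n-1}\cdot2\cdot3^{3(N-1)/2}R_0R_1R_2.
\]
Both expressions equal $2\cdot3^{3n-6}R_0R_1R_2$, and by Lemma~\ref{lem:pf} they equal $4\cdot3^{\binom n2}T_n^2$. The lemma follows from $\binom n2-3n+6=\binom{n-3}2$.
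\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Lemmas~\ref{lem:cyl} and~\ref{lem:res}, the first term counts the cylindric $3$-co-signotopes. By Lemma~\ref{lem:noncyl}, the second term counts the others.
\end{proof}

\section{Proof of Theorem~\ref{thm:typical}}\label{sec:typical}

Fix $d\ge3$. All implied constants in this section depend only on $d$.

\subsection{Counting ideals}

\begin{lemma}\label{lem:entropy}
There is $h_d>0$ such that $\ln Z_d(k)=h_d\,k^{d-1}/(d-1)!+O(k^{d-2})$.
\end{lemma}

\begin{proof}
The hyperplanes $x_i-x_j\in k\Z$ cut $\R^d/\R\one$ into closed simplices, which we call \defi{$k$-alcoves}. The group generated by the coordinate permutations and the translations by $k(e_i-e_j)$ permutes the alcoves simply transitively. Each orbit of points meets an alcove exactly once~\cite[Chapter~4]{Hum}. This group maps height functions to height functions.

The simplex $A_{jk}$ is a union of $j^{d-1}$ $k$-alcoves, and each of its edges lies in one of them. Hence $Z_d(jk)\le Z_d(k)^{j^{d-1}}$.

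The boundary of $A_k$ is a connected graph with $O(k^{d-2})$ vertices. So at least $Z_d(k)e^{-O(k^{d-2})}$ height functions on $A_k$ share the same boundary values. Choose one of them for each alcove of $A_{jk}$ and transport it there by the group. The pieces agree on their overlaps and form a height function on $A_{jk}$.

For $z_k=k^{1-d}\ln Z_d(k)$, we have shown that $z_k-O(1/k)\le z_{jk}\le z_k$. Thus $z_j\ge z_{jk}\ge z_k-O(1/k)$ for all $j$ and $k$. It follows that $z_k=\inf_jz_j+O(1/k)$.

Finally, some level set $\{|x|=m\}$ of $Y_k$ has at least $|A_k|/d$ points. Adding any subset of it to $\{|x|<m\}$ gives an ideal. Hence $h_d\ge(\ln2)/d$.
\end{proof}

For an ideal $I$ of $[\ell]^d$, let $m_i(I)$ be the number of $x\in I$ with $x+e_i\in[\ell]^d\setminus I$. Put $m(I)=\sum_im_i(I)$, so that $m(I)\le d\ell^{d-1}$.

\begin{lemma}\label{lem:box}
For large $\ell$ and $0<\eps\le\frac12$, the following sums over all ideals $I$ of $[\ell]^d$ satisfy
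\begin{enumerate}[label=(\alph*)]
\item $\sum_Ie^{-h_dm(I)}\le\exp\big(O(\ell^{d-3/2})\big)$;
\item $\sum_I\eps^{m_d(I)}\le\exp\big(2\eps\ell^{d-1}+\ell^{d-2}\ln(\ell+1)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $k=\lfloor\sqrt\ell\rfloor$. Call $[2k+1,\ell-2k]^d$ the core and the rest of the cube the shell. The shell is covered by $O(k\ell^{d-2})$ two-dimensional slices, each of which has at most $4^\ell$ ideals, if slices are counted with weight $1/\ell$; more precisely, it is covered by $4dk$ copies of $[\ell]^{d-1}$, and each copy splits into $\ell^{d-3}$ squares with at most $4^\ell$ ideals each. So there are $\exp(O(k\ell^{d-2}))$ possible intersections of $I$ with the shell. Fix one of them.

Call a diagonal \defi{open} if it meets the core, its last point before the core is in $I$, and its first point after the core is not in $I$. On all other diagonals, $I$ is already determined. Let $\nu$ be the number of $k$-alcoves that contain an open diagonal. It depends only on the shell.

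Consider such an alcove, and let $x$ be the last point of $I$ on an open diagonal in it. Then $x\in[2k,\ell-2k]^d$. Each diagonal of the alcove contains a point $x+u$ with $u\in[0,k]^d$. We have $x+u-k\one\in I$ and $x+u+\one\in[\ell]^d\setminus I$. So each diagonal of the alcove contains a point $z\in I$ with $z+\one\in[\ell]^d\setminus I$.

The path $z,\ z+e_1,\ z+e_1+e_2,\dots,z+\one$ leaves $I$ in exactly one step, and this step determines $z$. So at most $m(I)$ diagonals contain such a point. An alcove has $\binom{k-1}{d-1}$ interior lattice points, whence $\nu\binom{k-1}{d-1}\le m(I)$.

On each of the $\nu$ alcoves, the values $|z|$ form a height function, namely that of the ideal of $\Z^d$ generated by $I$. By Lemma~\ref{lem:entropy}, the number of ideals with the given shell is therefore at most
\[
(\ell Z_d(k))^\nu\le\exp\Big(\big(h_d+O(1/k)\big)\,\nu\tbinom{k-1}{d-1}\Big).
\]
These ideals contribute $\exp(O(\ell^{d-1}/k))$ to the sum, which proves (a).

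(b) Fix $x_2,\dots,x_{d-1}$. The resulting two-dimensional ideal is determined by its number of full columns in direction $e_d$ and by the multiset of heights of its partly filled columns. Each partly filled column contributes $1$ to $m_d(I)$. So each of the $\ell^{d-2}$ slices contributes a factor of at most $(\ell+1)(1-\eps)^{-\ell}\le(\ell+1)e^{2\eps\ell}$.
\end{proof}

\subsection{The cost of a vortex}

\begin{lemma}\label{lem:hinge}
Let $n$ be large, and let $\tau$ be a $d$-co-signotope that is not cylindric. After a rotation, there are intervals $J_1,\dots,J_{d-1}\subseteq[n]$ with the following properties. Each has at most $d$ elements and has distance at least $n/(3d)$ from $1$ and $n$. For every $z\in[n]\setminus\bigcup_iJ_i$, the map $\tau$ takes both signs on the $d$-sets $\{x_1,\dots,x_{d-1},z\}$ with $x_i\in J_i$.
\end{lemma}

\begin{proof}
Some packet contains three sets with alternating signs. They have $d-2$ common elements; let $K$ consist of $d-3$ of these. Then $\tau_K(x,y,z)=\tau(K\cup\{x,y,z\})$ is a $3$-co-signotope on the ordered set $[n]\setminus K$, and it is not cylindric.

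Let $(p,q,r,s)$ be its tight vortex. Here we work with the integers not congruent to an element of $K$, and among them both $s-n,p$ and $q,r$ are consecutive. Condition (i) in Lemma~\ref{lem:split} gives
\[
\tau_K(p,q,z)\ne\tau_K(s-n,r,z)\quad\text{for }p<z<q,\qquad
\tau_K(p,r,z)\ne\tau_K(s-n,q,z)\quad\text{for }r<z<s.
\]
Take the intervals $[s-n,p]$ and $[q,r]$ together with the singletons of $K$. Translating an interval or $z$ by $n$ reverses all signs, so the required property depends only on residues modulo $n$. Finally, rotate so that the passage from $n$ to $1$ lies in the middle of the largest gap between the intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
By Lemmas~\ref{lem:cyl} and~\ref{lem:entropy}, there are $\exp\big(h_d\binom n{d-1}+O(n^{d-2})\big)$ cylindric co-signotopes. It suffices to show that there are at most $\exp\big(h_d\binom n{d-1}-c'n^{d-1}\big)$ others, for some $c'>0$.

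Let $\tau$ be as in Lemma~\ref{lem:hinge}. Fix a small $\eps\in(0,\frac1{6d})$, and let $\ell=\lfloor\sqrt n\rfloor$. Cut $[2,n]$ into consecutive \defi{blocks} of $\ell$ elements, leaving fewer than $\ell$ elements over. A \defi{$k$-box} is the family of all $k$-sets with one element in each of $k$ given distinct blocks. We identify it with $[\ell]^k$.

Let $W$ be the union of the blocks that come within distance $\eps n$ of some $J_i$. Then $|W|\le3d\eps n$. A \defi{tube box} is a $d$-box with exactly $d-1$ of its blocks in $W$.

\smallskip
\textbf{Step 1.} \textit{Few boxes are non-constant.}
If a $k$-co-signotope is constant on the corners of a $k$-box, then it is constant on the box, as one sees by changing one coordinate at a time. So a non-constant box has two corners of different signs on a common line. This line consists of $k-1$ ends of blocks. Since it changes sign only once, it determines the box.

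Hence a $k$-co-signotope is non-constant on $O((n/\ell)^{k-1})$ of the $k$-boxes. For a tube box, at least $d-2$ of the block ends lie in $W$. So $\tau$ is non-constant on $O(\eps^{d-2}(n/\ell)^{d-1})$ tube boxes.

\smallskip
\textbf{Step 2.} \textit{Many lines change sign near the intervals $J_i$.}
Let $w=\lfloor\eps n/(4d)\rfloor$. Choose $w$-element sets $P_i^-$ and $P_i^+$ within distance $\eps n$ to the left and to the right of $J_i$, respectively. We can choose them disjoint from each other and from all the intervals. Fix $z\notin W$ and points $p_i^\pm\in P_i^\pm$.

Suppose that $\tau(p_1^\pm,\dots,p_{d-1}^\pm,z)$ were the same for all $2^{d-1}$ choices of signs. Changing one coordinate at a time, we would find this same value for all distinct $x_i\in J_i$, contrary to Lemma~\ref{lem:hinge}. So for some $j$, a line consisting of $z$ and $d-2$ of the chosen points changes sign between $p_j^-$ and $p_j^+$.

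There are $w^{2d-2}$ choices of the points, and each line arises from at most $w^d$ of them. Summing over $z$, we obtain at least $c_0\eps^{d-2}n^{d-1}$ such lines, where $c_0>0$ depends only on $d$. Since $[p_j^-,p_j^+]\subseteq W$, any $d$-box in which one of these lines changes sign is a tube box.

\smallskip
\textbf{Step 3.} \textit{Encoding.}
The map $\rho(L)=\tau(L\cup\{1\})$ is a $(d-1)$-co-signotope on $[2,n]$. The line $L$ is weakly increasing if $\rho(L)=-$, and weakly decreasing otherwise. Call a line $L$ \defi{exceptional} unless the set $L$ lies in a $(d-1)$-box on which $\rho$ is constant. By Step~1, there are $O(n^{d-2}\ell)$ exceptional lines.

We record the following data:
\begin{itemize}
\item the rotation and the set $W$;
\item the exceptional lines, and the signs along them (at most $2n$ possibilities per line);
\item the value of $\rho$ on each $(d-1)$-box where it is constant;
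\item for each $d$-box, whether $\tau$ is $+$ on it, $-$ on it, or non-constant.
\end{itemize}
There are $\exp(O(n^{d-3/2}\log n))$ possible records.

Call a $d$-box \defi{active} if it is non-constant and no exceptional line runs through it. Every $d$-set outside the active boxes lies in a constant box or on an exceptional line, so the record determines its sign. In an active box $Q$, all parallel lines are monotone in the same direction, and this direction is recorded. After reversing some coordinates, the sets of sign $-$ in $Q$ therefore form an ideal $I_Q$ of $[\ell]^d$. In a tube box, we let the last coordinate belong to the block outside $W$.

\smallskip
\textbf{Step 4.} \textit{Counting.}
Each of the $\binom n{d-1}$ lines changes sign at most once. The lines in the last direction of a tube box are subsets of $W$. Together with Step~2, this gives
\[
\sum_{Q\text{ not tube}}m(I_Q)\le\binom n{d-1}-c_0\eps^{d-2}n^{d-1},\qquad
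\sum_{Q\text{ tube}}m_d(I_Q)\le|W|^{d-1},
\]
where both sums run over active boxes. So the number of co-signotopes with a given record is at most
\[
\exp\Big(h_d\tbinom n{d-1}-h_dc_0\eps^{d-2}n^{d-1}\Big)\;\eps^{-|W|^{d-1}}
\prod_{Q\text{ not tube}}\Big(\sum_Ie^{-h_dm(I)}\Big)\prod_{Q\text{ tube}}\Big(\sum_I\eps^{m_d(I)}\Big).
\]
By Step~1 and Lemma~\ref{lem:box}, the first product is at most $\exp(o(n^{d-1}))$, and the second is at most $\exp(O(\eps^{d-1}n^{d-1}))$ for large $n$. Including the number of records, the logarithm of the number of non-cylindric co-signotopes is at most
\[
h_d\binom n{d-1}-\eps^{d-2}n^{d-1}\Big(h_dc_0-O\big(\eps\ln(1/\eps)\big)\Big)+o(n^{d-1}).
\]
The bracket is positive when $\eps$ is small enough. This completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:asy}}\label{sec:asy}

By Theorem~\ref{thm:typical}, it suffices to show that $T_n\,n^{-1/3}e^{-h\binom n2}$ has a positive limit. Put $M=n-1$. For $0<\theta<\pi/3$, define
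\[
\rho=\frac{\sin\theta}{\sin(\pi/3-\theta)},\qquad r=\frac{\sqrt3}{2\sin(\pi/3-\theta)},\qquad \eta=2\sin(\pi/6-\theta).
\]
Then $|\eta|<1$, $1-\rho=r\eta$ and $1-\omega\rho=re^{-\mathrm i\theta}$. Let $\psi=M\theta+2\pi j/3$. Averaging over the cube roots of unity gives
\begin{align*}
3(-\rho)^jg_j(-\rho^3)&=r^M\big(\eta^M+2\cos\psi\big),\\
3(-\rho)^{j-2}f_j(-\rho^3)&=r^{M-1}\big(\eta^{M-1}+2\cos(\psi-\theta+2\pi/3)\big).
\end{align*}

\subsection{The roots}
Let $\theta_k^0=(2k+1)\pi/(6M)$. For $1\le k\le M-2$, take $j\equiv k-1\pmod3$ and write $\theta=\theta_k^0+\delta/M$. The equation $g_j(-\rho^3)=0$ becomes
\begin{equation}\label{eq:root}
2\sin\delta=(-1)^{k-1}\eta^M.
\end{equation}
By the intermediate value theorem, it has a solution $\delta_k\in(-\pi/6,\pi/6)$. Let $\theta_k,\rho_k,r_k,\eta_k$ be the corresponding values. We have found $\lfloor(M-j)/3\rfloor=\deg g_j$ distinct roots of $g_j$. So these are all its roots, and each $\delta_k$ is unique.

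At these roots, $|f_j(-\rho_k^3)|=\frac13\rho_k^{2-j}r_k^{M-1}\beta_k$, where
\[
\beta_k=\big|\,2(-1)^k\cos\delta_k\cos(\pi/6-\theta_k)+\eta_k^{M-1}+\tfrac12\eta_k^{M+1}\big|.
\]
The symmetry $\theta\mapsto\pi/3-\theta$ gives $\delta_{M-1-k}=-\delta_k$ and $\beta_{M-1-k}=\beta_k$.

Let $k^*=\min(k,M-1-k)$. From $|\eta|\le1-\sqrt3\min(\theta,\pi/3-\theta)$ we get $|\eta_k|^{M-1}\le e^{-k^*}$. The first term in $\beta_k$ has modulus at least $\frac32$. Hence
\begin{equation}\label{eq:dom}
\delta_k=O(e^{-k^*}),\qquad \ln\beta_k=\ln\big(2\cos(\pi/6-\theta_k^0)\big)+O(e^{-k^*}).
\end{equation}
For fixed $k$ and $M\to\infty$, equation \eqref{eq:root} tends uniformly to
\[
2\sin\delta=(-1)^{k-1}e^{-\sqrt3((2k+1)\pi/6+\delta)}.
\]
On $[-\pi/6,\pi/6]$, the left side has derivative at least $\sqrt3$, and the right side has derivative of smaller modulus. So the limiting equation has a unique solution there. Therefore $\delta_k$ and $\beta_k$ converge for each fixed $k$.

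\subsection{The product}
We have $a_j=\binom Mi$ with $i=M-j-3\deg g_j$, and $i$ runs through $0,1,2$ as $j$ does. The product of $\rho_k^3$ over the roots of $g_j$ is $\binom Mj/a_j$. So the leading coefficients and the factors $\rho_k^{2-j}$ contribute
\[
\prod_{i=0}^2\binom Mi^{(M+1-i)/3}\prod_{j=0}^2\binom Mj^{(2-j)/3}=M^{2/3}(a_0a_1a_2)^{(M-1)/3}
\]
to $R_0R_1R_2$. Define
\[
G(\theta)=\frac{1+\rho^3}{r^3}=\frac8{3\sqrt3}\big(\sin^3\theta+\sin^3(\pi/3-\theta)\big).
\]
This function is smooth and positive on $[0,\pi/3]$, symmetric about $\pi/6$, and equal to $1$ at both ends. Evaluating the factored polynomials $g_j$ at $1$ gives
\begin{equation}\label{eq:g1}
g_0(1)g_1(1)g_2(1)=a_0a_1a_2\prod_kG(\theta_k)\,r_k^3.
\end{equation}
Lemma~\ref{lem:res} now takes the form
\begin{equation}\label{eq:T}
2T_n^2=3^{-\binom{M-1}2}\,M^{2/3}\left(\frac{g_0(1)g_1(1)g_2(1)}{\prod_kG(\theta_k)}\right)^{(M-1)/3}\prod_k\beta_k.
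\end{equation}

\subsection{The limit}
We have $g_j(1)=\frac132^M(1+O(2^{-M}))$. Let $\mu$ be the mean of $\ln G$ on $[0,\pi/3]$. The Euler--Maclaurin formula for the midpoint rule gives
\[
\sum_{k=0}^{M-1}\ln G(\theta_k^0)=\mu M+\frac{\mathrm{const}}M+O(M^{-2}).
\]
The terms $k=0$ and $k=M-1$ are $\mathrm{const}/M+O(M^{-2})$, because $G=1$ at both ends. Moreover, $M\sum_{k=1}^{M-2}\big(\ln G(\theta_k)-\ln G(\theta_k^0)\big)$ converges, by \eqref{eq:dom}, symmetry and dominated convergence. Hence, for some constant $c_1$,
\[
\sum_{k=1}^{M-2}\ln G(\theta_k)=\mu M+\frac{c_1+o(1)}M.
\]
Since $\int_0^\pi\ln(2\sin\theta)\,d\theta=0$, the mean of $\ln(2\cos(\pi/6-\theta))$ on $[0,\pi/3]$ is $2h$. The same argument thus gives
\[
\sum_{k=1}^{M-2}\ln\beta_k=2hM+c_2+o(1)
\]
for some constant $c_2$.

To evaluate $\mu$, take logarithms in \eqref{eq:g1}, divide by $M$, and let $M\to\infty$. The function $\ln r$ is monotone and integrable, with mean $\frac12\ln3+h$, so its Riemann sums converge. We obtain $3\ln2=\mu+\frac32\ln3+3h$. Substituting into \eqref{eq:T} yields
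\[
\ln(2T_n^2)=\tfrac23\ln M+hM(M-1)+2hM+c_2-\tfrac13c_1+o(1).
\]
Since $M(M+1)=2\binom n2$, Theorem~\ref{thm:asy} follows. \qed

\section{Concluding remarks}

Firstly, Theorem~\ref{thm:typical} is sharp in two respects. It fails for $d=2$, where the count in Lemma~\ref{lem:cyl} is $n2^{n-2}$ and Ziegler's formula leaves a proportion of about $4/n$ that is not cylindric. Also, the exponent $n^{d-1}$ cannot be improved. There are only $e^{O(n^{d-1})}$ co-signotopes, and at least one is not cylindric: take the co-signotope from~\cite{BEH} whose only plus sign is at $\{1\}\cup[n-d+2,n]$.

Secondly, our results concern fixed corank and do not determine the number of signotopes of fixed rank. The analogue of Theorem~\ref{thm:typical} is false in rank two, where only $n2^{n-2}$ of the $n!$ signotopes remain signotopes after taking complements. It would be interesting to know how fast $d$ may grow with $n$ while almost all $d$-co-signotopes remain cylindric.

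Lastly, Lemmas~\ref{lem:cyl} and~\ref{lem:split} describe every signotope of corank three explicitly. One may therefore hope to refine Theorem~\ref{thm:exact} by the number of plus signs. In this corank, that would extend the counts of~\cite{BEH} from the lowest levels of the higher Bruhat order to all of them.

\begin{thebibliography}{99}

\bibitem{Andrews} G.~E. Andrews. Plane partitions (I): the MacMahon conjecture. In \emph{Studies in Foundations and Combinatorics}, pages 131--150. Academic Press, 1978.

\bibitem{Balko} M.~Balko. Ramsey numbers and monotone colorings. \emph{J. Combin. Theory Ser. A}, 163:34--58, 2019.

\bibitem{BEH} H.~Bergold, L.~Egeling, and H.~P. Hoang. Signotopes with few plus signs. arXiv:2411.19208, 2024.

\bibitem{BFS} H.~Bergold, S.~Felsner, and M.~Scheucher. An extension theorem for signotopes. In \emph{SoCG 2023}, volume 258 of \emph{LIPIcs}, pages 17:1--17:14, 2023.

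\bibitem{Chau} H.~Chau. On enumerating higher Bruhat orders through deletion and contraction. arXiv:2412.10532, 2024.

\bibitem{CKP} H.~Cohn, R.~Kenyon, and J.~Propp. A variational principle for domino tilings. \emph{J. Amer. Math. Soc.}, 14:297--346, 2001.

\bibitem{FW} S.~Felsner and H.~Weil. Sweeps, arrangements and signotopes. \emph{Discrete Appl. Math.}, 109:67--94, 2001.

\bibitem{GK} I.~M. Gessel and C.~Krattenthaler. Cylindric partitions. \emph{Trans. Amer. Math. Soc.}, 349:429--479, 1997.

\bibitem{Hum} J.~E. Humphreys. \emph{Reflection Groups and Coxeter Groups}. Cambridge University Press, 1990.

\bibitem{Knuth} D.~E. Knuth. \emph{Axioms and Hulls}, volume 606 of \emph{LNCS}. Springer, 1992.

\bibitem{Lammers} P.~Lammers. A generalisation of the honeycomb dimer model to higher dimensions. arXiv:1905.13216, 2019.

\bibitem{LMN} J.~Linde, C.~Moore, and M.~G. Nordahl. An $n$-dimensional generalization of the rhombus tiling. \emph{DMTCS Proceedings}, AA:23--42, 2001.

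\bibitem{MS} Yu.~I. Manin and V.~V. Schechtman. Arrangements of hyperplanes, higher braid groups and higher Bruhat orders. \emph{Adv. Stud. Pure Math.}, 17:289--308, 1989.

\bibitem{oeis} OEIS Foundation Inc. The On-Line Encyclopedia of Integer Sequences. \url{https://oeis.org}.

\bibitem{Pol} D.~Poliakova. Dimension bounds for higher Bruhat orders. arXiv:2611.17465, 2026.

\bibitem{Ste90} J.~R. Stembridge. Nonintersecting paths, Pfaffians, and plane partitions. \emph{Adv. Math.}, 83:96--131, 1990.

\bibitem{Ste95} J.~R. Stembridge. The enumeration of totally symmetric plane partitions. \emph{Adv. Math.}, 111:227--243, 1995.

\bibitem{Ziegler} G.~M. Ziegler. Higher Bruhat orders and cyclic hyperplane arrangements. \emph{Topology}, 32:259--279, 1993.

\end{thebibliography}

\end{document}
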